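# Quillen's Chern character is multiplicative as a current

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paradan and Vergne proved that Quillen's relative Chern character is multiplicative in relative cohomology. They remarked that the class can often be represented by a current on the support of the morphism, "but currents do not usually multiply". We show that these currents do multiply. Our hypothesis covers all real analytic morphisms, all holomorphic complexes, and all smooth morphisms outside a set of infinite codimension. With no assumption on the position of the supports, the product of the currents exists and equals the current of the product in every degree up to the codimension of the common support. This range is sharp. In general position the equality holds in all degrees. To prove this we extend Bismut's microlocal convergence of superconnection forms to arbitrary singular supports. We also refine the Paradan–Vergne identity to an identity of currents across the support, which implies their theorem for all smooth morphisms.

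## 1. Introduction

### 1.1 Setting

Let $N$ be a smooth manifold of dimension $n$. Currents are forms with distribution coefficients, graded by degree. A current has *locally finite mass* if its coefficients are measures. It is *locally normal* if this also holds for its differential.

A *complex* $E$ consists of:

- a $\mathbb Z/2$-graded Hermitian vector bundle;
- a smooth odd endomorphism $\delta$ with $\delta^2=0$;
- a superconnection $\mathbb A$ with no term of exterior degree $0$.

Put $v=\delta+\delta^*$. The *support* $Z(E)$ is the set where $v$ is not invertible, that is, where $\delta$ is not exact. A morphism $\sigma:E^+\to E^-$ is the case $\delta|_{E^-}=0$. Following Quillen [Q1], set
$$c(t)=\operatorname{Str}e^{(\mathbb A+itv)^2},\qquad \eta(t)=-\operatorname{Str}\big(iv\,e^{(\mathbb A+itv)^2}\big),\qquad \alpha=c(0).$$
The form $\hat c=c(t)-dt\wedge\eta(t)$ is the Chern form of $\mathbb A+itv$ on $N\times[0,\infty)$. It is closed, so $dc=0$ and $\partial_tc=-d\eta$. For the graded tensor product $E_1\otimes E_2$ we have
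$$c_{12}=c_1\wedge c_2,\qquad \eta_{12}=\eta_1\wedge c_2+c_1\wedge\eta_2 .\tag{1}$$
For two morphisms, these are the forms of the product $\sigma_1\odot\sigma_2$ of [PV1].

Outside $Z=Z(E)$, the form $\beta=\int_0^\infty\eta(t)\,dt$ is smooth and $d\beta=\alpha$. Quillen's relative Chern character is $\operatorname{Ch_{rel}}=[\alpha,\beta]\in H^*(N,N\setminus Z)$.

### 1.2 Previous results

**In cohomology.** The main theorem of Paradan and Vergne [PV1] is
$$\operatorname{Ch_{rel}}(\sigma_1\odot\sigma_2)=\operatorname{Ch_{rel}}(\sigma_1)\diamond\operatorname{Ch_{rel}}(\sigma_2)\quad\text{in }H^*\big(N,N\setminus(Z_1\cap Z_2)\big),\tag{2}$$
where $\diamond$ is the product of relative classes. Equivariant versions are in [PV2, PV3]. Gorokhovsky and Lott [GL, Appendix A] treat Quillen's relative class for Hilbert bundles.

**Existence of the current $\lim c(t)$.** Bismut [Bi] treated resolutions of vector bundles on complex submanifolds, with convergence in Hörmander's topology. Han [Ha] has a version for cohesive modules, again along a submanifold. Cibotaru [Ci] treated morphisms transverse to the rank strata. For real analytic morphisms, weak convergence follows from Quillen's Cayley transform [Q2] and the geometric atomicity of Harvey and Lawson [HL]. Cibotaru, Grandjean and Lawson [CGL] proved convergence as currents for all holomorphic complexes. They point out that the wave front method also gives rates, but has limitations when the support is singular.

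**Products of these currents.** Product formulas are known for resolutions along transverse complex submanifolds (Bismut–Gillet–Soulé [BGS, §2]) and for Green forms built from Koszul complexes of regular sections (Garcia–Sankaran [GS, §2.7]). In those special situations the formulas hold at the finer $\partial\bar\partial$ level, which is not considered here. I know of no earlier product formula for these currents that allows general singular supports or excess intersections.

### 1.3 Results

Call $E_1,\dots,E_r$ *jointly analytic* if near each point there are smooth coordinates and smooth graded frames in which all the $\delta_i$ are real analytic matrices. Such a chart is called *adapted*. For $r=1$ we say *analytic*. Metrics and superconnections are only assumed smooth.

Real analytic morphisms and holomorphic complexes satisfy this condition, and it is preserved by tensor products. In §7 we show that it holds for every member of a generic finite-parameter family of tuples of smooth morphisms.

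The *uniform wave front set* of a bounded family of currents is defined like the usual wave front set, with Fourier decay required uniformly over the family. A sequence converges in Hörmander's space $\mathcal D'_\Lambda$ if and only if it converges weakly and its uniform wave front set lies in $\Lambda$ [Hö, §8.2].

**Theorem A.** *Let $E$ be analytic, with support $Z$.*

(a) *The integral $b(t)=\int_t^\infty\eta(s)\,ds$ converges in $L^1_{\rm loc}(N)$. Locally $\|b(t)\|_{L^1}=O(t^{-\kappa})$ for some $\kappa>0$. Put $\beta=b(0)$ and $C=C(E)=\alpha-d\beta$. Then $C$ is a closed current of locally finite mass, supported in $Z$, and*
$$c(t)-C=db(t).\tag{3}$$

(b) *Let $\Lambda=\Lambda(E)$ be the uniform wave front set of $(b(t))_{t\ge0}$. It lies over $Z$. Locally it is contained in a closed conic subanalytic isotropic set that depends only on $\delta$. Moreover $b(t)\to0$ and $c(t)\to C$ in $\mathcal D'_\Lambda$.*

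Thus $C(E)$ is a current on $Z$ that represents $\operatorname{Ch_{rel}}$. The existence of $C$ is essentially known, as explained above. The new content is the rate and part (b).

Now let $E_1,\dots,E_r$ be jointly analytic, and mark the objects attached to $E_i$ with the index $i$. Put $E=E_1\otimes\dots\otimes E_r$, so that $Z=\bigcap Z_i$. Define the closed set
$$\Sigma=\Big\{x\in Z:\ \textstyle\sum_i\xi_i=0\text{ for some }\xi_i\in\Lambda_{i,x}\cup\{0\},\text{ not all zero}\Big\}.$$
We regularize the product $C_1\wedge\dots\wedge C_r$ in either of two ways.

- **(H)** On $N$, take $\Pi_k=c_1(t_1^k)\wedge\dots\wedge c_r(t_r^k)$, where the $t_i^k$ tend to $\infty$ at arbitrary independent rates.
- **(M)** In an adapted chart, take $\Pi_k=(C_1*\rho_1^k)\wedge\dots\wedge(C_r*\rho_r^k)$. Here the $\rho_i^k\ge0$ are arbitrary smooth functions of integral $1$ whose supports shrink to $0$.

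Note that (M) uses only the currents $C_i$.

**Theorem B (main theorem).** *For every sequence of type (H) or (M), the following hold.*

(a) *$\Pi_k$ is bounded in $L^1_{\rm loc}$. Every weak limit of a subsequence has the form $C(E)+dW$, with $W$ locally normal and supported in $\Sigma$.*

(b) *If the Hausdorff measure $\mathcal H^{n-p+1}(\Sigma)$ vanishes, the degree $p$ part of $\Pi_k$ converges to that of $C(E)$. In this sense*
$$C(E_1\otimes\dots\otimes E_r)=C_1\wedge\dots\wedge C_r\qquad\text{in all degrees }p\le\operatorname{codim}_{\mathbb R}Z .$$

(c) *If $\Sigma=\emptyset$, this equality holds in all degrees, and the right side is Hörmander's product. In an adapted chart, if each $E_i$ is translated by $a_i\in\mathbb R^n$, then $\Sigma=\emptyset$ for almost all $(a_1,\dots,a_r)$.*

The next theorem extends the identity (2) across the common support.

**Theorem C.** *Let $r=2$. The following currents exist on all of $N$:*
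$$C_1\bullet\beta_2=\int_0^\infty C_1\wedge\eta_2(t)\,dt,\qquad B=\int_0^\infty b_1(t)\wedge\eta_2(t)\,dt,$$
$$C_1\bullet C_2=\lim_{t\to\infty}C_1\wedge c_2(t),\qquad W=\lim_{t\to\infty}b_1(t)\wedge c_2(t).$$
*The integrals converge locally in mass, and the limits are weak. Outside $\Sigma$, the products $\bullet$ are Hörmander products. The current $W$ is locally normal and supported in $\Sigma$, and*
$$\beta_{12}=\beta_1\wedge\alpha_2+C_1\bullet\beta_2-W+dB,\qquad C(E_1\otimes E_2)=C_1\bullet C_2+dW.\tag{4}$$
*The first identity implies (2) for all smooth morphisms.*

Finally, the range of degrees cannot be enlarged, and some regularity hypothesis is necessary. In the next statement a function is viewed as a morphism of trivial line bundles, with $\mathbb A=d$.

**Theorem D (sharpness).**

(a) *On $\mathbb R^4$ let $\sigma_1=x_1+ix_2$, $\sigma_2=x_1^2x_3+ix_4$ and $\sigma_2'=x_3+ix_4$. Then $C(\sigma_2)=C(\sigma_2')$, but*
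$$C(\sigma_1\odot\sigma_2)=0,\qquad C(\sigma_1\odot\sigma_2')=(2\pi i)^2[0].$$
*Here $Z(\sigma_1)\cap Z(\sigma_2)$ has codimension $3$. So no operation on currents makes $C$ multiplicative in degree $\operatorname{codim}Z+1$.*

(b) *For $\sigma_1=z_1$ and $\sigma_2=z_1z_2$ on $\mathbb C^2$, the degree $4$ limit in (H) depends on the rates.*

(c) *There is a smooth function $\sigma$ on $\mathbb C$, with compact zero set $Z$, such that no current supported in $Z$ represents $\operatorname{Ch_{rel}}(\sigma)$.*

**Sources of the ideas.** Lemma 2.1 adapts Quillen's Cayley transform [Q2]; a version for complexes is in [CGL]. Finite volumes of graphs were used in [HL]. The form $B$ comes from the double integrals of [PV1]. Resolution of singularities was used to bound wave front sets by Aizenbud and Drinfeld [AD]. Section 7 follows the methods of Mather [Ma] and Tougeron [To].

## 2. A uniform mass bound

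Trivialize a complex $E$ of rank $m$ over a chart $U$, and write $\mathbb A=d+\theta$. Let $\mathrm{Gr}$ be the Grassmannian of $m$-planes in $\mathbb C^m\oplus\mathbb C^m$. Define
$$G:U\times[0,\infty)\to U\times\mathrm{Gr},\qquad G(x,t)=\big(x,\operatorname{graph}(t\delta(x))\big).$$
This map does not involve the metric or the superconnection.

**Lemma 2.1.** *There is a smooth form $\omega$ on $U\times\mathrm{Gr}$ with $\hat c=G^*\omega$. Its norm at $G(x,t)$ is $O((1+t)^{-1})$, uniformly for $x$ in compact subsets of $U\setminus Z$.*

*Proof.* Work on $U\times[0,\infty)$, with $d$ the total differential. Put
$$X=itv,\qquad S=(1-X)^{-1},\qquad S'=(1+X)^{-1},\qquad Q=S'S=(1+t^2v^2)^{-1}.$$
The curvature is $F=X^2+dX+\theta X+X\theta+\mathbb A^2$. The parity automorphism takes $S$ to $S'$, so differentiating $S(1-X)=1$ gives $dS=S'(dX)S$. Also $XS=S-1$, $S'X=1-S'$ and $S'X^2S=Q-1$. Hence
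$$S'(\lambda-F)S=1+(\lambda-1)Q-R,$$
where
$$R=dS+S'\theta(S-1)+(1-S')\theta S+S'\mathbb A^2S .$$
The spectrum of $F$ is that of $X^2$, so it lies in $(-\infty,0]$. Let $\gamma$ be the contour $\lambda=1-|y|+iy$, $y\in\mathbb R$. Then
$$\hat c=\frac1{2\pi i}\int_\gamma e^\lambda\operatorname{Str}\Big(S\,\big(1+(\lambda-1)Q-R\big)^{-1}S'\Big)\,d\lambda.\tag{5}$$

For $(x,L)\in U\times\mathrm{Gr}$, let $(P_{ab})_{a,b=1,2}$ be the blocks of the orthogonal projection onto $L$ for the metric at $x$. If $L$ is the graph of $D=t\delta(x)$, then
$$P_{11}=(1+D^*D)^{-1},\qquad P_{21}=P_{12}^*=D(1+D^*D)^{-1},\qquad P_{22}=1-(1+DD^*)^{-1}.$$
Since $D^2=0$, the fibre is the orthogonal sum of $\operatorname{im}D$, $\operatorname{im}D^*$ and $\ker D\cap\ker D^*$. Checking on each summand gives $P_{11}-P_{22}=Q$ and $P_{12}+P_{21}=tvQ$. Thus
$$Q=P_{11}-P_{22},\qquad S=Q+i(P_{12}+P_{21}),\qquad S'=Q-i(P_{12}+P_{21}).$$
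Use these formulas to define $Q,S,S'$, and then $R$, on all of $U\times\mathrm{Gr}$. Define $\omega$ by the right side of (5).

The endomorphism $Q$ is self-adjoint everywhere. For real $q$ and $\lambda\in\gamma$,
$$|1+(\lambda-1)q|^2=(1-q|y|)^2+(qy)^2\ge\tfrac12 .$$
Since $R$ has positive exterior degree, the inverse in (5) is a finite Neumann series. Its derivatives grow at most polynomially in $\lambda$, while $e^\lambda$ decays exponentially on $\gamma$. So $\omega$ is smooth, $G^*\omega=\hat c$, and locally $|\omega|\le\mathrm{const}\cdot|S|$. Off $Z$ we have $|S|=O((1+t)^{-1})$ at $G(x,t)$. ∎

Let $U$ be an adapted chart for $E_1,\dots,E_r$. Let $K\subset U$ be a closed ball, and choose $r_0>0$ such that the closed $r_0$-neighbourhood $K'$ of $K$ lies in $U$. Consider affine maps
$$\varphi=(t_i,a_i)_{i\le r}:[0,1]^\nu\longrightarrow\big([0,\infty)\times\{a\in\mathbb R^n:|a|\le r_0\}\big)^r,\qquad \nu\in\{0,1,2\}.$$
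Let $\Theta_\varphi$ be the wedge product over $i$ of the pullbacks of $\hat c_i$ by $(x,u)\mapsto(x-a_i(u),t_i(u))$.

**Lemma 2.2.** *There is a constant $A$, independent of $\varphi$, such that*
$$\int_{K\times[0,1]^\nu}\big|\iota_{\partial_{u_1}}\cdots\iota_{\partial_{u_\nu}}\Theta_\varphi\big|\,dx\,du\le A.$$
*If $K'\cap Z_j=\emptyset$ and $t_j(u)\ge T$ for all $u$, the bound improves to $A/(1+T)$.*

*Proof.* Embed each Grassmannian in a Euclidean space, using orthogonal projections for the standard metric of the frame. By Lemma 2.1, $\Theta_\varphi$ is a sum of terms $g\,df_1\wedge\dots\wedge df_s$. The number of terms and $\sup|g|$ are bounded independently of $\varphi$. Each $f_l$ is a coordinate of $x-a_i(u)$, or a real coordinate of $\operatorname{graph}\big(t_i(u)\delta_i(x-a_i(u))\big)$. Under the extra hypothesis, $\sup|g|=O((1+T)^{-1})$.

Up to sign, each coefficient of the contracted form is the top-degree coefficient of some $\Theta_\varphi\wedge dx_J$. So it suffices to bound $\int|\operatorname{Jac}f|$ for maps $f:K\times[0,1]^\nu\to\mathbb R^{n+\nu}$ whose components are among the $f_l$ and the coordinates of $x$.

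Such an $f$ takes values in a fixed cube. It is globally subanalytic jointly in $(x,u,\varphi)$, because $\delta_i$ is analytic near $K'$ and the projection onto a graph is a rational function of the real matrix entries. In a globally subanalytic family of sets, the number of connected components is uniformly bounded (Gabrielov's theorem; see [DM, §4]). So the number of components of $f^{-1}(y)$ is bounded independently of $y$ and $\varphi$.

Interior points with $\operatorname{Jac}f\ne0$ are isolated in their fibres. By the area formula, $\int|\operatorname{Jac}f|$ is at most this bound times the volume of the cube. ∎

## 3. Proof of Theorem A

**Existence.** Apply Lemma 2.2 with $r=1$ and $a_1=0$. The case $\nu=0$ shows that $c(t)$ is bounded in $L^1(K)$. The case $\nu=1$, with $t_1(u)=su$ and $s\to\infty$, shows that $\int_0^\infty\|\eta(t)\|_{L^1(K)}dt<\infty$.

So $b(t)$ exists and tends to $0$ in $L^1_{\rm loc}$. The identity $c(t)=\alpha-d(b(0)-b(t))$ is (3). Hence $c(t)\to C$, and $C$ is closed and has locally finite mass.

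Put $\varepsilon=1/t$. Off $Z$, the functions $S=\varepsilon(\varepsilon-iv)^{-1}$ and $S'=\varepsilon(\varepsilon+iv)^{-1}$ are smooth across $\varepsilon=0$ and vanish there. By (5), $c(t)$ and $b(t)$ tend to $0$ in $C^\infty(N\setminus Z)$. So $C$ is supported in $Z$, and $\Lambda$ lies over $Z$.

By (3), the family $c(t)$ and the current $C$ also have uniform wave front set in $\Lambda$. This gives convergence in $\mathcal D'_\Lambda$. It remains to prove the rate and to bound $\Lambda$.

**Resolution.** Work in an adapted chart near a point $x_0$. For $\varepsilon\neq0$, the graph of $\delta(x)/\varepsilon$ is the column span of the matrix $\binom{\varepsilon I}{\delta(x)}$. Its Plücker coordinates $p_I(x,\varepsilon)$ are analytic, and one of them is $\varepsilon^m$. Put $\Delta=\sum_I|p_I|^2$. The zero set of $\varepsilon\Delta$ is $\{\varepsilon=0\}$.

Hironaka's theorem, in the form stated in [At], gives a neighbourhood $O$ of $(x_0,0)$, a real analytic manifold $M$, and a proper analytic map $\pi=(q,e):M\to O$ with two properties:

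- $\pi$ is an isomorphism over $\{\varepsilon\neq0\}$;
- near each point of $M$, in suitable coordinates $y$ centred there, $(\varepsilon\Delta)\circ\pi$ is a unit times a monomial.

By unique factorization, $e$ and $\Delta\circ\pi$ are also units times monomials. Since $\Delta\ge0$, the second monomial is a square $y^{2\mu}$. Thus $|p_I\circ\pi|\le\mathrm{const}\cdot|y^\mu|$, so each $p_I\circ\pi$ is divisible by $y^\mu$. The quotients have no common zero.

The map to $\mathrm{Gr}$ therefore extends analytically to $M$. By Lemma 2.1, there is a smooth form $\Omega$ on $M$ that equals the pullback of $\hat c$ on $\{e>0\}$.

Near a point $w\in e^{-1}(0)$ we absorb the unit into a coordinate. This gives a coordinate box centred at $w$ in which
$$e=\pm y_1^{k_1}\cdots y_l^{k_l},\qquad l\ge1,\quad k_j\ge1 .$$
Stratify $e^{-1}(0)$ by the number $l$ of branches. The stratum $\mathcal S_w$ through $w$ is locally $\{y_1=\dots=y_l=0\}$. Define
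$$\Lambda^0=\big\{(q(w),\xi):\ w\in e^{-1}(0),\ \ \xi\circ dq_w=0\text{ on }T_w\mathcal S_w\big\}.\tag{6}$$
The union of the conormal bundles of the strata is closed, conic, subanalytic and isotropic. The set $\Lambda^0$ is its direct image under $q$, which is proper on $e^{-1}(0)$. Proper direct images preserve these four properties [KS, Prop. 8.3.11]. The construction of $\Lambda^0$ uses only $\delta$.

**Fourier estimate.** Let $(x',0)\in O$. Cover the compact set $\pi^{-1}(x',0)$ by finitely many boxes as above, centred at points of this set. If $\chi$ is supported close enough to $x'$ and $T$ is large, the boxes cover $\pi^{-1}(\operatorname{supp}\chi\times[0,1/T])$, because $\pi$ is proper. For $t\ge T$, each coefficient of $\widehat{\chi b(t)}(\xi)$ equals
$$\pm\int_{0<e<1/t}\exp(-iq\cdot\xi)\;\Omega\wedge q^*(\chi\,dx_J)$$
for some $J$, where $\{e>0\}$ is oriented by $\pi$. A partition of unity turns this into a finite sum of integrals
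$$\int s_t(y_1,\dots,y_l)\,g(y)\exp(-iq(y)\cdot\xi)\,dy.\tag{7}$$
Here $g\in C_c^\infty$ is independent of $t$ and $\xi$. The function $s_t$ is the indicator of $\{0<e<1/t\}$ times the orientation sign. It depends only on $y_1,\dots,y_l$, since the Jacobian of $\pi$ does not vanish off $\{y_1\cdots y_l=0\}$.

Where $s_t\neq0$, some $|y_j|$ with $j\le l$ is less than $t^{-1/(k_1+\dots+k_l)}$. So this set has volume $O(t^{-\kappa})$, for some $\kappa>0$ valid in all the boxes. Replacing the exponential by an arbitrary function of $q$ bounded by $1$ gives $\|\chi b(t)\|_{L^1}=O(t^{-\kappa})$.

Now suppose $\xi'\ne0$ and $(x',\xi')\notin\Lambda^0$. At each $w\in\pi^{-1}(x',0)$ there is an index $j>l$ with $\partial_{y_j}(q\cdot\xi')(w)\neq0$. Choose the boxes so small that $|\partial_{y_j}(q\cdot\xi)|\ge\mathrm{const}\cdot|\xi|$ on each box, for $\xi$ in a conic neighbourhood of $\xi'$.

Integrate (7) by parts repeatedly in $y_j$. This does not affect $s_t$. For every $L$ we obtain
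$$|\widehat{\chi b(t)}(\xi)|\le A_L\,t^{-\kappa}(1+|\xi|)^{-L}\qquad(t\ge T)$$
on that cone. For $t\le T$, the forms $b(t)-b(T)$ are bounded in $C^\infty$. Hence $\Lambda\subset\Lambda^0$ near $x_0$. ∎

**Remark.** If $\delta$ depends only on $x_1,\dots,x_s$, we may take $\pi$ to be the identity in the other variables. Then (6) shows that $\Lambda$ lies in the span of $dx_1,\dots,dx_s$.

A resolution of a vector bundle on a complex submanifold $Y$ is locally a sum of Koszul complexes in the normal coordinates and a constant exact complex. So in that case $\Lambda$ lies in the conormal bundle of $Y$, as in [Bi], and $\Sigma=\emptyset$ for transverse submanifolds.

## 4. Proof of Theorem B

We use the following standard continuity property of Hörmander's product, which is the restriction of the exterior tensor product to the diagonal.

**Lemma 4.1.** *Let $\Gamma_1,\dots,\Gamma_r\subset\mathbb R^n$ be closed cones containing $0$. Assume that $\sum\xi_i=0$ with $\xi_i\in\Gamma_i$ forces all $\xi_i=0$. Let $u_i^k\to u_i$ be weakly convergent sequences of currents, with bounded masses and supports in a fixed compact set. Assume that $\widehat{u_i^k}$ decays rapidly outside $\Gamma_i$, uniformly in $k$. Then $\bigwedge_iu_i^k\to\bigwedge_iu_i$ weakly.*

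*Proof.* On coefficients, the product is given by
$$\Big\langle\prod_iu_i^k,\phi\Big\rangle=(2\pi)^{-nr}\int\prod_i\widehat{u_i^k}(\xi_i)\;\hat\phi\Big(-\sum_i\xi_i\Big)\,d\xi_1\cdots d\xi_r .$$
The hypothesis on the cones and compactness give
$$\sum_i|\xi_i|\le\mathrm{const}\cdot\Big(\Big|\sum_i\xi_i\Big|+\sum_{i:\,\xi_i\notin\Gamma_i}|\xi_i|\Big).$$
So the integrand decays rapidly, uniformly in $k$. It converges pointwise, and dominated convergence applies. ∎

Let $x\in Z\setminus\Sigma$. By compactness, the fibres $\Lambda_{i,x}$ have closed conic neighbourhoods $\Gamma_i$ satisfying the hypothesis of the lemma. The usual localization argument for wave front sets [Hö, §8.1] is uniform over a family. It gives a cutoff $\chi$, equal to $1$ near $x$, such that
$$\widehat{\chi b_i(t)},\ \ \widehat{\chi c_i(t)},\ \ \widehat{\chi C_i}\quad\text{decay rapidly outside }\Gamma_i,\text{ uniformly in }t.\tag{8}$$

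**Step 1: a common form for (H) and (M).** Put $\tau_a(x)=x-a$. We may assume that
$$\Pi_k=R_1^k\wedge\dots\wedge R_r^k,\qquad R_i^k=\int\tau_a^*c_i(t_i^k)\,d\mu_i^k(a),$$
where $t_i^k\to\infty$ and the $\mu_i^k$ are probability measures whose supports shrink to $0$.

In case (H), take the Dirac measure at $0$. The forms constructed below are then globally defined on $N$.

In case (M), for fixed $k$, the form $c_i(t)*\rho_i^k$ tends to $C_i*\rho_i^k$ locally uniformly as $t\to\infty$. So we can choose $t_i^k\ge k$ such that replacing $C_i$ by $c_i(t_i^k)$ changes $\Pi_k$ by a sequence tending to $0$ locally uniformly.

**Step 2: a bounded primitive.** Define the smooth forms
$$w_j^k=b_j(t_j^k)-b_j(k)-\int\!\!\int_0^1\iota_a\tau_{ua}^*c_j(t_j^k)\,du\,d\mu_j^k(a).$$
By (3) and Cartan's formula, $dw_j^k=R_j^k-c_j(k)$. Put
$$W_k=\sum_{j=1}^rR_1^k\wedge\dots\wedge R_{j-1}^k\wedge w_j^k\wedge c_{j+1}(k)\wedge\dots\wedge c_r(k).$$
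All factors other than $w_j^k$ are closed and even. The sum telescopes under $d$, and (1) gives
$$dW_k=\Pi_k-c_E(k).\tag{9}$$

The form $\Pi_k$ is an average of forms $\Theta_\varphi$ with $\nu=0$. The $j$-th term of $W_k$ is an average of sums of two integrals $\int_0^1\iota_{\partial_u}\Theta_\varphi\,du$ with $\nu=1$. Along the two segments, $(t_j,a_j)$ runs from $(k,0)$ to $(t_j^k,0)$ and then to $(t_j^k,a)$. The other parameters stay fixed.

By Lemma 2.2, $\Pi_k$ and $W_k$ are bounded in $L^1_{\rm loc}$. Suppose a subsequence of $\Pi_k$ converges to $\Pi$. Pass to a further subsequence along which $W_k$ converges weakly to some $W$. By (9), $\Pi=C(E)+dW$. Both $W$ and $dW$ have locally finite mass.

**Step 3: the support of $W$.** Suppose $x\notin Z_i$ for some $i$. On all the segments above, $t_i\ge\min(k,t_i^k)$, which tends to $\infty$. The improved bound of Lemma 2.2 shows that $W_k\to0$ in $L^1$ near $x$.

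Suppose $x\in Z\setminus\Sigma$, and take $\chi$ as in (8). In the formulas for $R_i^k$, $w_i^k$ and $W_k$, replace $b_i$ and $c_i$ by $\chi b_i$ and $\chi c_i$. For large $k$ this does not change $W_k$ on a fixed neighbourhood of $x$.

Translating and averaging multiply Fourier transforms by functions bounded by $1$. So, by (8), all factors satisfy the decay hypothesis of Lemma 4.1. They have bounded mass. The modified $R_i^k$ and $c_i(k)$ converge weakly to $\chi C_i$. The modified $w_j^k$ tends to $0$ in $L^1$, because $\chi b_j(t)\to0$ in $L^1$, $\chi c_j(t)$ is bounded in $L^1$, and $|a|\to0$ on $\operatorname{supp}\mu_j^k$.

By Lemma 4.1, $W_k\to0$ near $x$. Hence $\operatorname{supp}W\subset\Sigma$, which proves (a).

**Step 4: proof of (b).** Federer's support theorem [Fe, 4.1.20] implies that a locally normal current of dimension $s\ge1$ vanishes if its support is $\mathcal H^s$-null. The degree $p-1$ part of $W$ has dimension $n-p+1$, so it vanishes. Thus all subsequential limits of the bounded sequence $\Pi_k$ agree with $C(E)$ in degree $p$, and the degree $p$ part converges.

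In an adapted chart, $Z=\{2\operatorname{rank}\delta<\operatorname{rank}E\}$ is a real analytic set. Hence $\mathcal H^{n-p+1}(Z)=0$ for $p\le\operatorname{codim}Z$. Since $\Sigma\subset Z$, this proves (b).

**Step 5: proof of (c).** If $\Sigma=\emptyset$, then (b) applies in all degrees. Near a point of $Z$, Lemma 4.1 and (8) show that $c_E(t)=\bigwedge_ic_i(t)$ tends to the Hörmander product of the $C_i$. Near a point outside $Z$, both sides vanish.

For the translations, cover the chart by countably many local resolutions as in §3. Suppose the translated complexes $\tau_{a_i}^*E_i$ have a point $x\in\Sigma$. By (6), there are a nonempty set $J$ of indices, strata $\mathcal S_i$, points $w_i\in\mathcal S_i$ and covectors $\xi_i\neq0$, for $i\in J$, such that
$$x-q_i(w_i)=a_i,\qquad\xi_i\circ dq_i|_{T_{w_i}\mathcal S_i}=0,\qquad\sum_{i\in J}\xi_i=0 .$$
Then $(\xi_i)_{i\in J}$ annihilates the image of the differential of the map
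$$\mathbb R^n\times\prod_{i\in J}\mathcal S_i\to(\mathbb R^n)^J,\qquad(x,(w_i))\mapsto(x-q_i(w_i))_{i\in J}.$$
So $(a_i)_{i\in J}$ is a critical value of this map. There are countably many such maps, and Sard's theorem completes the proof. ∎

## 5. Proof of Theorem C

Lemma 2.2, with $a_1=a_2=0$ and $\nu=0,1,2$, bounds the following quantities independently of $s$ and $s'$. All norms are in $L^1(K)$.
$$\|c_1(s)\wedge c_2(s')\|,\qquad\int_0^\infty\|c_1(s)\wedge\eta_2(t)\|\,dt,\qquad\int_0^\infty\|\eta_1(t)\wedge c_2(s)\|\,dt,$$
$$\int_0^\infty\!\!\int_0^\infty\|\eta_1(t')\wedge\eta_2(t)\|\,dt'\,dt .$$
The last bound shows that $B$ converges in $L^1_{\rm loc}$. Let $s\to\infty$ in the second bound. Lower semicontinuity of mass and Fatou's lemma show that $C_1\bullet\beta_2$ converges locally in mass. Since
$$C_1\wedge c_2(s)=C_1\wedge\alpha_2-d\int_0^sC_1\wedge\eta_2(t)\,dt,$$
the limit $C_1\bullet C_2=C_1\wedge\alpha_2-d(C_1\bullet\beta_2)$ exists. It has locally finite mass by the first bound.

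The form $b_1$ is odd, and $db_1=c_1-C_1$, $\partial_tb_1=-\eta_1$, $d\eta_2=-\partial_tc_2$. Using (1), we get
$$d(b_1\wedge\eta_2)=(c_1-C_1)\wedge\eta_2+b_1\wedge\partial_tc_2=\eta_{12}-C_1\wedge\eta_2+\partial_t(b_1\wedge c_2).$$
Integrate from $0$ to $s$:
$$d\int_0^sb_1\wedge\eta_2\,dt=\int_0^s\eta_{12}\,dt-\int_0^sC_1\wedge\eta_2\,dt+b_1(s)\wedge c_2(s)-\beta_1\wedge\alpha_2 .$$
Every term other than $b_1(s)\wedge c_2(s)$ converges as $s\to\infty$. So $W$ exists and the first identity in (4) holds. Applying $d$ gives the second.

The third bound shows that $W$ has locally finite mass, and (4) shows the same for $dW$.

For $r=2$, the cones in (8) can be chosen at every $x\notin\Sigma$, since outside $Z$ one of the two fibres $\Lambda_{i,x}$ is empty. Apply Lemma 4.1 to
$$b_1(s)\wedge c_2(s),\qquad C_1\wedge c_2(s),\qquad C_1\wedge(\beta_2-b_2(s)).$$
It shows that, outside $\Sigma$, $W=0$ and both products $\bullet$ are Hörmander products.

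**Deduction of (2).** First let $\sigma_1,\sigma_2$ be jointly analytic. Let $\Phi_1+\Phi_2=1$ be a partition of unity on $N\setminus Z$, with $\Phi_i$ supported in $N\setminus Z_i$. By definition [PV1, §2.1], the right side of (2) is $[\alpha_1\wedge\alpha_2,\beta_\diamond]$, where
$$\beta_\diamond=\Phi_1\beta_1\wedge\alpha_2+\alpha_1\wedge\Phi_2\beta_2-d\Phi_1\wedge\beta_1\wedge\beta_2 .$$
On $N\setminus Z$ the form $\Phi_2\beta_2$ is smooth, and $\Phi_2=1$ near the support of $C_1$. So $C_1\bullet\beta_2=C_1\wedge\Phi_2\beta_2$ there. Using $d\beta_1=\alpha_1-C_1$, we find
$$\beta_\diamond=\beta_1\wedge\alpha_2+C_1\bullet\beta_2+d(\beta_1\wedge\Phi_2\beta_2).$$
Since $W=0$ on $N\setminus Z$, identity (4) gives
$$\beta_{12}-\beta_\diamond=d(B-\beta_1\wedge\Phi_2\beta_2)\quad\text{on }N\setminus Z.$$
A smooth form that is exact as a current is exact as a smooth form. This proves (2) in the jointly analytic case.

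For arbitrary smooth $\sigma_1,\sigma_2$, consider the total space of $\operatorname{Hom}(E_1^+,E_1^-)\oplus\operatorname{Hom}(E_2^+,E_2^-)$, with the pulled-back bundles, metrics and superconnections. Its two tautological morphisms are linear in local trivializations, hence jointly analytic. So (2) holds for them. Pulling back by the section $(\sigma_1,\sigma_2)$ gives (2) on $N$. ∎

## 6. Proof of Theorem D

For a function $f$, the computation of [PV1, §5.3.2] gives
$$c(t)=-t^2e^{-t^2|f|^2}df\wedge d\bar f=2\pi i\;d\big(g(t\operatorname{Re}f)\big)\wedge d\big(g(t\operatorname{Im}f)\big),$$
where $g(u)=\pi^{-1/2}\int_0^ue^{-s^2}ds$. It also gives $\alpha=0$ and $\beta=-i\,d\arg f$.

**(a)** Both $g(tx_1^2x_3)$ and $g(tx_3)$ converge boundedly almost everywhere to $\frac12\operatorname{sign}x_3$. The factor $d(g(tx_4))$ depends on a separate variable. Hence
$$C(\sigma_2)=C(\sigma_2')=2\pi i\,[x_3=x_4=0].$$
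The Chern form of $\sigma_1\odot\sigma_2'$ is $(2\pi i)^2\pi^{-2}t^4e^{-t^2|x|^2}dx$, which tends to $(2\pi i)^2[0]$. The Chern form of $\sigma_1\odot\sigma_2$ is
$$(2\pi i)^2\pi^{-2}\,t^4x_1^2\,e^{-t^2(x_1^2+x_2^2+x_1^4x_3^2+x_4^2)}\,dx .$$
Drop the term $x_1^4x_3^2$ and integrate in $x_1,x_2,x_4$. This shows that the mass on any compact set is $O(1/t)$. So $C(\sigma_1\odot\sigma_2)=0$. The common support of $\sigma_1$ and $\sigma_2$ is the $x_3$-axis.

**(b)** For $\lambda>0$,
$$c_1(t)\wedge c_2(\lambda t)=(2\pi i)^2\pi^{-2}\lambda^2t^4|z_1|^2e^{-t^2|z_1|^2(1+\lambda^2|z_2|^2)}\,d\mathrm{vol}.$$
Rescaling $z_1$ shows that this converges to the measure on $\{z_1=0\}$ with density
$$(2\pi i)^2\frac{\lambda^2}{\pi(1+\lambda^2|z_2|^2)^2},$$
which depends on $\lambda$.

**(c)** Let $H$ be an entire function whose zeros are the integers $k\ge1$, with multiplicities $2^k$. Let $(\chi_j)$ be a locally finite partition of unity on $\mathbb C\setminus\{0\}$, with compact supports. Choose $\epsilon_j>0$ with $\|\epsilon_j\chi_jH(1/z)\|_{C^j}\le2^{-j}$. Then
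$$\sigma=\sum_j\epsilon_j\chi_j\,H(1/z)$$
is smooth on $\mathbb C$. Its zero set is $Z=\{0\}\cup\{1/k:k\ge1\}$, and its winding number at $1/k$ is $2^k$.

Suppose a current $T$ supported in $Z$ represents $[0,\beta]$. This means that $T=-dR$ for a current $R$ on $\mathbb C$ such that $R-\beta$ is exact on $\mathbb C\setminus Z$.

Let $\phi_k$ be a rescaled bump function of radius $1/(4k^2)$, centred at $1/k$ and equal to $1$ near that point. Then
$$|\langle T,\phi_k\rangle|=\Big|\int d\phi_k\wedge\beta\Big|=2\pi\cdot2^k .$$
But $T$ has compact support, hence some finite order $L$, and $\|\phi_k\|_{C^L}=O(k^{2L})$. This is a contradiction. ∎

## 7. The hypothesis holds outside infinite codimension

**Proposition 7.1.** *Fix bundles $E_i^\pm$, $1\le i\le r$. In local coordinates and frames, there are real algebraic sets $\mathcal B_l$ of $l$-jets of tuples of morphisms, with $\operatorname{codim}\mathcal B_l\to\infty$, that have the following property. A smooth tuple whose $l$-jet at $x$ is outside $\mathcal B_l$, for some $l$, is jointly analytic near $x$.*

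*Consequently, for every $s$, a residual set of smooth $s$-parameter families of tuples consists of families all of whose members are jointly analytic.*

*Proof.* Locally a tuple is a germ $f:(\mathbb R^n,0)\to V$, where $V$ is a product of spaces of complex matrices, viewed as a real vector space. The group of constant frame changes acts linearly on $V$. Let $\mathfrak g$ be its Lie algebra. The complexified group has finitely many orbits on $V_{\mathbb C}=V\oplus\bar V$, since the orbits are classified by ranks.

Let $\mathcal E$ be the ring of real smooth germs at $0$, with maximal ideal $\mathfrak m$. Let $Tf\subset\mathcal E\otimes V$ be the submodule generated by the $\partial_jf$ and the $Xf$, for $X\in\mathfrak g$. Call $f$ *finite* if $\mathfrak m^kV\subset Tf$ for some $k$.

*Finite germs are analytic in suitable coordinates and frames.* Let $g$ be the Taylor polynomial of $f$ of degree $k+1$, and put $f_u=f+u(g-f)$. The generators of $Tf_u$ differ from those of $Tf$ by elements of $\mathfrak m^{k+1}V$.

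Apply Nakayama's lemma over the ring of germs in $(x,u)$ at $(0,u_0)$. It gives $\mathfrak m^kV\subset Tf_u$ over that ring. Since $g-f\in\mathfrak m^{k+2}V$, we can write
$$\partial_uf_u=\sum_ja_j(x,u)\,\partial_jf_u+X(x,u)f_u,$$
with $a_j$ and the $\mathfrak g$-valued function $X$ smooth and vanishing at $x=0$. Integrating this equation shows that the $f_u$, for $u$ near $u_0$, differ by changes of coordinates and frames. By connectedness of $[0,1]$, $f$ is equivalent to the polynomial $g$.

*Every $l$-jet is the jet of a finite germ.* Let $f$ be a polynomial of degree at most $l$, and put $f_a=f+\sum_jx_j^{l+1}a_j$. The map $(x,a)\mapsto f_a(x)$ is a submersion from $(\mathbb C^n\setminus0)\times V_{\mathbb C}^n$ to $V_{\mathbb C}$.

By the algebraic Sard theorem, $f_a$ is transverse on $\mathbb C^n\setminus0$ to all orbits, for $a$ in a nonempty Zariski open set. This set contains a real point $a$. For that $a$, the generators of $Tf_a$ span $V_{\mathbb C}$ at every complex $x\neq0$. By the Nullstellensatz, $f_a$ is finite.

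*The exceptional sets.* Let $\mathcal B_l$ be the set of $l$-jets with
$$\dim(\mathcal E\otimes V)/(Tf+\mathfrak m^lV)\ge l.$$
This is an algebraic rank condition on the $l$-jet.

If $j^lf\notin\mathcal B_l$, two consecutive terms of the chain $Tf+\mathfrak m^jV$, $0\le j\le l$, are equal. By Nakayama's lemma, $f$ is then finite and $\operatorname{codim}Tf<l$. So for $l'\ge l$, the set $\mathcal B_{l'}$ lies in the preimage of $\mathcal B_l$. Conversely, the $l'$-jet of a finite germ lies outside $\mathcal B_{l'}$ for all large $l'$.

The preimage of each irreducible component of $\mathcal B_l$ is irreducible. It contains the jet of a finite germ, so for large $l'$ it is not contained in $\mathcal B_{l'}$. Hence $\operatorname{codim}\mathcal B_{l'}>\operatorname{codim}\mathcal B_l$ for large $l'$, unless $\mathcal B_l$ is empty. Thus $\operatorname{codim}\mathcal B_l\to\infty$.

For the last assertion, choose $l$ with $\operatorname{codim}\mathcal B_l>n+s$, and apply Thom's jet transversality theorem in countably many charts. ∎
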